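\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Bin}{B^{\mathrm{in}}}
\newcommand{\Bout}{B^{\mathrm{out}}}

\begin{document}

\title[Kolmogorov's uniqueness problem on the line]{Kolmogorov's uniqueness problem on the line and the boundary term in Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Fokker--Planck--Kolmogorov equation on the line with unit diffusion coefficient. Probability solutions are known to be unique if the drift does not depend on time. We show that this fails for time dependent drifts: there is a smooth, time periodic drift for which every initial distribution admits a continuum of linearly independent probability solutions. The solutions are told apart by a boundary term in Green's formula. We then use this term to determine exactly which monotone bounds on the drift imply uniqueness, and to prove uniqueness for drifts of arbitrary size which vary slowly in time, with an optimal exponent.
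\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about the Fokker--Planck--Kolmogorov equation
\begin{equation}\label{FPK}\tag{FPK}
\partial_t\mu=\partial_x^2\mu-\partial_x(b\mu)
\end{equation}
on the real line, with a smooth drift $b=b(x,t)$. Is a solution which is a probability density at all times determined by its initial distribution? This question goes back to Kolmogorov \cite{Kol}. We give an informal account of our answer here and leave the exact statements to the later sections.

The semigroup theory for time independent coefficients is due to Feller \cite{Fel} and Hille \cite{Hil}. Many sufficient conditions for uniqueness, in terms of Lyapunov functions or of integrability of the drift, are collected in \cite[Chapter~9]{BKRS}. The closest earlier work is that of Bogachev/Krasovitskii/Shaposhnikov \cite{BKS}. For unit diffusion coefficient they prove that uniqueness holds on the line for every locally bounded drift \emph{which does not depend on time}, and that it fails in all higher dimensions. See \cite{BRS} for a survey. To our knowledge, the case of a time dependent drift on the line has remained open. We settle it and obtain the following:
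\begin{itemize}
\item A counterexample, which works for every initial distribution.
\item A characterization of the growth bounds which imply uniqueness.
\item Uniqueness under a bound on the time variation of the drift alone.
\end{itemize}

All three results rest on Green's formula
\begin{equation}\label{GF}\tag{GF}
\int_x^y\big(\partial_x^2\mu-\partial_x(b\mu)\big)=J(x,t)-J(y,t),\qquad J=b\mu-\partial_x\mu .
\end{equation}
Conservation of mass says that the boundary terms at $-\infty$ and $+\infty$, integrated over time, cancel. It does not say that they vanish. We call their common value the \emph{circulation}.

The approach is modelled on work of Haeseler/Keller/Lenz/Masamune/Schmidt \cite{HKLMS}, which in turn builds on Grigor'yan/Masamune \cite{GM}. In \cite{HKLMS}, uniqueness of extensions of a Dirichlet form and conservation of mass are read off from the boundary term in Green's formula. Failure of uniqueness is witnessed there by the difference of a ``Neumann'' and a ``Dirichlet'' resolvent, which is non-negative, integrable and has a non-zero boundary term. We carry this idea over to evolutions with time dependent coefficients.

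In Section~\ref{s:boundary} we show that a probability solution is determined by its circulation, and we derive a criterion for uniqueness (Theorem~\ref{t:criterion}).

Section~\ref{s:non} contains the main result, Theorem~\ref{t:main}. The drift moves small packets of mass back and forth, at a frequency which increases towards $+\infty$. This creates an end at which mass can be absorbed as well as reflected. The difference of the reflected and the absorbed solution is then fed back in at $-\infty$.

In Section~\ref{s:growth} we prescribe four monotone bounds, for the inward and the outward part of the drift at either end. They imply uniqueness if and only if one inward bound or both outward bounds satisfy Osgood's condition (Theorem~\ref{t:growth}). We also show that moment conditions do not restore uniqueness.

In Section~\ref{s:slow} we prove that $|\partial_t\int_0^xb|\le C(1+|x|)^\alpha$ implies uniqueness if and only if $\alpha\le2$ (Theorem~\ref{t:slow}). Two elementary constructions are deferred to the appendix.

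\medskip
\textbf{List of notation.} The following objects recur throughout.
\begin{itemize}
\item $L$, $L^*$ -- the backward and the forward operator (Section~\ref{s:setup}).
\item $F$, $J$, $c$ -- distribution function, flux and circulation of a solution (Section~\ref{s:boundary}).
\item $\rho_k$, $X_k$ -- the $k$-th packet and its position (Subsection~\ref{ss:drift}).
\item $\rho$ -- an explicit periodic solution, from which the drift is computed (Subsection~\ref{ss:drift}).
\item $b_n$, $L_n$, $\rho^n$ -- truncations of $b$, $L$, $\rho$ (Subsection~\ref{ss:drift}).
\end{itemize}

\section{The set up}\label{s:setup}

This section contains the basic definitions and the classical facts that we use. A \emph{drift} is a smooth function $b:\RR^2\to\RR$. Primes denote derivatives in $x$, dots denote derivatives in $t$, and
$$Lh=h''+bh',\qquad L^*\mu=\mu''-(b\mu)'.$$

\begin{definition}[Probability solution]
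Let $0<T<\infty$ and let $\nu$ be a Borel probability measure on $\RR$. A \emph{probability solution} with initial distribution $\nu$ is a smooth solution $\mu\ge0$ of \eqref{FPK} on $\RR\times(0,T]$ such that $\int\mu(x,t)\,dx=1$ for every $t\in(0,T]$ and $\mu(\cdot,t)\,dx\to\nu$ weakly as $t\to0$. We say that \emph{uniqueness holds} for $b$ if there is at most one probability solution for all $T$ and $\nu$.
\end{definition}

By Scheff\'e's lemma, a probability solution is a weakly continuous curve of probability measures on $[0,T]$. In particular, these measures form a tight family.

We need the following facts on linear parabolic equations with smooth coefficients, see \cite{Fri}. They apply to backward equations after reversing time.
\begin{itemize}
\item[(P1)] Distributional solutions are smooth. On a compact set, each derivative is bounded by a multiple of the $L^1$ norm on a neighborhood. Hence, a sequence of solutions which is bounded in $L^1_{\rm loc}$ has a locally smoothly convergent subsequence. For uniformly bounded solutions this remains true up to a line $x=\mathrm{const}$ on which they vanish. Over an open interval on which its initial value vanishes, a solution can be continued by zero to earlier times.
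\item[(P2)] In the absence of a term of order zero, the weak and the strong maximum principle hold on bounded rectangles.
\item[(P3)] If the coefficients and all their derivatives are bounded, there is a non-negative fundamental solution with Gaussian bounds. The Cauchy problem is solved by Duhamel's formula, and such solutions may be tested against bounded functions with bounded derivatives without boundary terms. Bounded solutions on the line or on a half line obey the comparison principle.
\end{itemize}

A \emph{growth bound} is a non-decreasing function $B:[0,\infty)\to(0,\infty)$. It satisfies \emph{Osgood's condition} if
\begin{equation}\label{O}\tag{O}
\int_0^\infty\frac{dx}{B(x)}=\infty .
\end{equation}
The reflection $x\mapsto-x$ turns the drift $b$ into $-b(-x,t)$. We use it to transfer definitions and statements from the end $+\infty$ to the end $-\infty$.

We fix a smooth non-decreasing function $\theta$ with $\theta=0$ on $(-\infty,0]$, $\theta=1$ on $[1,\infty)$ and $\theta'\le2$. The letter $C$ stands for constants which may change from line to line.

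\section{The boundary term and a maximum principle at infinity}\label{s:boundary}

In this section we reduce uniqueness to a question about the boundary term in \eqref{GF}.

\subsection{The circulation}
For a probability solution $\mu$ let $F(x,t)=\int_{-\infty}^x\mu(y,t)\,dy$ and $J=b\mu-\mu'$.

\begin{lemma}\label{l:circ}
There is a unique continuous function $c$ on $[0,T]$ with $c(0)=0$ and
\begin{equation}\label{e:c1}
c(t)-c(s)=F(x,t)-F(x,s)+\int_s^tJ(x,\cdot)\qquad(x\in\RR,\ 0<s<t\le T).
\end{equation}
If $\chi$ is smooth, equal to $1$ near $-\infty$ and equal to $0$ near $+\infty$, then
\begin{equation}\label{e:c2}
c(t)=\int\chi\,\mu(\cdot,t)\,dx-\int\chi\,d\nu-\int_0^t\!\!\int(L\chi)\,\mu .
\end{equation}
The function $U=F-c$ is smooth for $t>0$ and solves $\dot U=U''-bU'$.
\end{lemma}
\begin{proof}
By \eqref{GF} the right hand side of \eqref{e:c1} does not depend on $x$. Multiplying it by $-\chi'$ and integrating over $x$ shows that it equals the increment of the right hand side of \eqref{e:c2}. The latter is continuous on $[0,T]$ and vanishes at $0$. Finally, \eqref{e:c1} gives $\dot U=-J$, and $U'=\mu$.
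\end{proof}

We call $c$ the \emph{circulation} of $\mu$. By \eqref{e:c1}, its increments are the limits of $\int_s^tJ(x,\cdot)$ both as $x\to\infty$ and as $x\to-\infty$.

\begin{prop}[The circulation determines the solution]\label{p:det}
Let $\mu_1,\mu_2$ be probability solutions with the same initial distribution, and let $\Psi=U_1-U_2$. Then $\Psi$ is smooth on $\RR\times[0,T]$, vanishes at $t=0$ and tends to $c_2-c_1$ as $|x|\to\infty$, uniformly in $t$. Moreover,
$$\sup|\Psi|=\max|c_1-c_2|.$$
In particular, $\mu_1=\mu_2$ if and only if $c_1=c_2$.
\end{prop}
\begin{proof}
The function $\Psi$ is bounded and tends to $0$ for almost every $x$ as $t\to0$. So (P1) gives smoothness. The limits as $|x|\to\infty$ follow from tightness. The equality follows by applying (P2) on $[-r,r]\times[0,T]$ and letting $r\to\infty$. For the last statement note that $\Psi'=\mu_1-\mu_2$, and that $\mu$ determines $c$.
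\end{proof}

\begin{remark}
Passing to the distribution function, at the price of an unknown function of time, is also the starting point in \cite{BKS}.
\end{remark}

\subsection{A criterion for uniqueness}

\begin{definition}[Entrance and exit]
Let $I$ be a compact time interval. Below, $[s,t]$ is an arbitrary subinterval of $I$, and $\psi,h$ are arbitrary bounded continuous functions on $[0,\infty)\times[s,t]$ which are smooth in the interior.
\begin{itemize}
\item The end $+\infty$ has \emph{no entrance} during $I$ if $\dot\psi=\psi''-b\psi'$, $\psi(0,\cdot)\le0$ and $\psi(\cdot,s)\le0$ together imply $\psi\le0$.
\item The end $+\infty$ has \emph{no exit} during $I$ if $\dot h+Lh=0$, $h(0,\cdot)\le0$ and $h(\cdot,t)\le0$ together imply $h\le0$.
\end{itemize}
\end{definition}

The two notions are interchanged by reversing time and replacing $b(x,t)$ with $-b(x,-t)$.

\begin{theorem}[Criterion for uniqueness]\label{t:criterion}
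Assume that during $[0,T]$ at least one end has no entrance, or that both ends have no exit. Then each initial distribution admits at most one probability solution on $(0,T]$.
\end{theorem}
\begin{proof}
Suppose first that $+\infty$ has no entrance. Take $\Psi$ as in Proposition~\ref{p:det} and assume $M=\max|c_1-c_2|>0$. Since $|\Psi|\le M$ and $\Psi(\cdot,0)=0$, the strong maximum principle gives $M_0=\max_t|\Psi(0,t)|<M$. Applying the hypothesis to $\pm\Psi-M_0$ yields $|\Psi|\le M_0$ for $x\ge0$. Letting $x\to\infty$ we find $M\le M_0$, which is absurd. So the two solutions coincide. The end $-\infty$ is treated by reflection.

Suppose now that $+\infty$ has no exit. We claim that the circulation of any probability solution $\mu$ is non-increasing. Fix $0<s<t\le T$. For $n\ge3$ let $h_n$ solve $\dot h_n+Lh_n=0$ on $[0,n]\times[s,t]$ with
$$h_n(0,\cdot)=0,\qquad h_n(n,\cdot)=1,\qquad h_n(x,t)=\theta(x-n+2).$$
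Then $0\le h_n\le1$. By (P1) and the hypothesis, $h_n\to0$ locally smoothly on $[0,\infty)\times[s,t]$. Integration by parts gives
$$\partial_t\int_0^n(1-h_n)\mu\,dx=J(0,\cdot)-(\mu h_n')(0,\cdot)+(\mu h_n')(n,\cdot),$$
and the last term is non-negative. Integrating over $[s,t]$ and letting $n\to\infty$ we obtain $F(0,s)-F(0,t)\ge\int_s^tJ(0,\cdot)$. By \eqref{e:c1} this is the claim.

Reflection changes the sign of $c$. Hence, if both ends have no exit, every circulation vanishes, and Proposition~\ref{p:det} applies.
\end{proof}

\section{Non-uniqueness}\label{s:non}

This section is devoted to the main result. We state it first, then construct the drift, and then assemble the proof from two lemmas.

\begin{theorem}[Failure of uniqueness]\label{t:main}
Let $B$ be a growth bound which violates \eqref{O}. Then there is a drift $b$, periodic in $t$ with period $1$, which satisfies
$$|b(x,t)|\le B(|x|)\quad\text{for all }x,\qquad b(x,t)\ge0\quad\text{for }x\le0,$$
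and has the following property. For every Borel probability measure $\nu$ and every $T>0$ there are linearly independent probability solutions $\mu^s$, $0<s<T$, on $(0,T]$ with initial distribution $\nu$.
\end{theorem}

\begin{remark}
In \cite{BKRS,BKS} one works with distributional solutions, and total mass one need only hold for almost every $t$. Our solutions are probability solutions in this wider sense as well.
\end{remark}

\subsection{Construction of the drift}\label{ss:drift}
Throughout, we work under the following assumption.
\begin{itemize}
\item[(A)] The function $A:[0,\infty)\to(0,\infty)$ is smooth, $0\le A'\le A$, and $\xi(x)=\int_x^\infty dy/A(y)$ is finite.
\end{itemize}
We construct a drift with $|b|\le3A(|x|)$. This suffices, since Lemma~\ref{l:minorant} provides such an $A$ with $3A\le B$. From $A(x+y)\le e^yA(x)$ we get
\begin{equation}\label{e:xi}
A\,\xi\ge1 .
\end{equation}
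Fix $R\ge1$ with $A(R)\ge4$. For $k\ge k_0$, where $k_0\ge3$ is large, define
$$\sigma_k=4^{-k},\qquad\tau_k=\sigma_k^2,\qquad x_k=\xi^{-1}(\tau_k/16).$$
We may assume $x_{k_0}\ge R+2$. By \eqref{e:xi},
\begin{equation}\label{e:xk}
A(x_k)\ge16/\tau_k,\qquad x_{k+1}-x_k\ge A(x_k)\big(\xi(x_k)-\xi(x_{k+1})\big)\ge15/16 .
\end{equation}
Lemma~\ref{l:paths} provides smooth $\tau_k$-periodic paths $X_k:\RR\to[x_k,x_{k+1}]$ with these properties:
\begin{itemize}
\item[(X1)] $|\dot X_k|\le A(X_k)$.
\item[(X2)] $|\dot X_k|\le128/\sigma_k$ whenever $X_k$ is within distance $8\sigma_k$ of $x_k$ or of $x_{k+1}$.
\item[(X3)] In each time interval of length $\tau_k$, the set on which $X_k=X_{k+1}=x_{k+1}$ has measure at least $\tau_k/64$.
\end{itemize}

Let $\varphi$ be the multiple of $1_{(-1,1)}(x)\exp(-1/(1-x^2))$ which has integral one. It satisfies $|\varphi'|\le C\varphi^{15/16}$. The $k$-th \emph{packet} is
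$$\rho_k(x,t)=\varphi\big((x-X_k(t))/\sigma_k\big),$$
and its mass is $\sigma_k$. Only packets with consecutive indices can overlap. If $\rho_k$ and $\rho_{k+1}$ overlap, then $X_k$ and $X_{k+1}$ are within distance $5\sigma_{k+1}$ of $x_{k+1}$, so that (X2) applies to both.

We add a positive background $\rho_*(x)=\exp\int_0^x\beta$, where
$$\beta(x)=\begin{cases}\theta(|x|-R)\,A(|x|),&x\le0,\\-4\,\theta(x-R)\,A'(x)/A(x),&x\ge0.\end{cases}$$
It is integrable and at most $1$, and on $[R+1,\infty)$ it is a constant multiple of $A^{-4}$. Now set
$$\rho=\rho_*+\sum_{k\ge k_0}\rho_k,\qquad j=\sum_{k\ge k_0}\dot X_k\rho_k,\qquad b=\frac{\rho'+j}{\rho}.$$
The sums are locally finite, so $b$ is smooth. It is $1$-periodic in $t$. Since $\dot\rho=-j'$, the function $\rho$ solves \eqref{FPK}. Moreover, $\int_r^\infty\rho\,dx\to0$ as $r\to\infty$, uniformly in $t$.

Outside the packets we have $b=\beta$. Hence $|b|\le A(|x|)$ there, and $b\ge0$ for $x\le0$. On $\supp\rho_k$, (X1) and \eqref{e:xk} give $|\dot X_k|\le2A(x)$ and $\sigma_k^{-2}\le A(x)$. Therefore,
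\begin{equation}\label{e:logder}
|\rho_k'|/\rho\le C\sigma_k^{-1}\rho_*^{-1/16}\le CA(x)^{3/4},
\end{equation}
with $C$ independent of $k_0$. So on the packets $|b|\le4+CA^{3/4}+2A$, which is at most $3A$ once $k_0$ is large. This fixes $k_0$ and the drift.

We also need truncations. For large $n$ choose a smooth function $\beta_n\le\beta$ which equals $\beta$ on $[-n-1,x_{n+1}+1]$, is non-increasing on $(-\infty,-R-1]$, is constant near $-\infty$, and equals $-4$ near $+\infty$. Put
$$\rho^n=\exp\Big(\int_0^x\beta_n\Big)+\sum_{k=k_0}^n\rho_k,\qquad j^n=\sum_{k=k_0}^n\dot X_k\rho_k,\qquad b_n=\frac{(\rho^n)'+j^n}{\rho^n}.$$
Let $L_n$ and $L_n^*$ be the operators with drift $b_n$. Then (P3) applies to them, $\dot\rho^n=L_n^*\rho^n$, and $b_n=b$ on $[-n-1,x_{n+1}-1]$. We have $\rho^n\le\rho$ for $x\ge0$ and $\rho^n\le Ce^x$ for $x\le0$. Finally, absorption will be produced by the potential
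$$V_n=\tau_n^{-1}\rho_n/\rho^n,$$
which is supported in the last packet. The supports of the $V_n$ leave every compact set.

\subsection{Loss of mass}
The next lemma is the core of the proof. It says that the effect of $V_n$ does not disappear as $n\to\infty$.

\begin{lemma}\label{l:loss}
Let $s<t_1$, and let $u_n$ be the bounded solution of $\dot u_n+L_nu_n=V_nu_n$ for $t\le t_1$ with $u_n(\cdot,t_1)=1$. If a subsequence converges locally uniformly to $u$, then $u(x,s)<1$ for all $x$.
\end{lemma}
\begin{proof}
We have $0\le u_n\le1$ and $\dot u+Lu=0$. Assume $u(x,s)=1$ for some $x$. By (P2), $u=1$ on $\RR\times[s,t_1]$. Define
$$E_n(t)=\int\big((u_n')^2+V_nu_n^2\big)\rho^n\,dx .$$
From $\rho^nL_nu_n=(\rho^nu_n')'+j^nu_n'$ and $\dot\rho^n=-(j^n)'$ we get $\partial_t\int u_n^2\rho^n\,dx=2E_n$. The mass of $\rho^n$ is constant in time, and the $\rho^n$ are uniformly tight. So, along the subsequence,
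\begin{equation}\label{e:energy}
2\int_s^{t_1}E_n\,dt=\int\big(1-u_n(x,s)^2\big)\rho^n(x,s)\,dx\longrightarrow0 .
\end{equation}
We derive a contradiction by studying the averages
$$a_k(t)=\sigma_k^{-1}\int u_n\rho_k\,dx,\qquad k_0\le k\le n .$$
All constants below are independent of $k$ and $n$.

Step 1: We show $|\dot a_k|\le C\sigma_k^{-3/2}E_n^{1/2}$. Integration by parts gives
\begin{equation}\label{e:adot}
\sigma_k\dot a_k=\int u_n'\big(\rho_k'-(b_n-\dot X_k)\rho_k\big)\,dx+\int V_nu_n\rho_k\,dx .
\end{equation}
On $\supp\rho_k$ we have
$$\rho^n(b_n-\dot X_k)=(\rho^n)'+\sum_{l=k\pm1}(\dot X_l-\dot X_k)\rho_l-\dot X_k\rho_*,$$
where indices $l$ outside $[k_0,n]$ are omitted. Each term on the right is bounded by $C\sigma_k^{-1}(\rho^n)^{1/2}$. For the first term this follows from $|\rho_l'|\le C\sigma_l^{-1}\rho_l^{1/2}$ and $|\rho_*'|\le4\rho_*$. For the second it follows from (X2), and for the third from $|\dot X_k|\rho_*^{1/2}\le CA\cdot A^{-2}\le C$.

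Since $\rho_k\le\rho^n$, the factor multiplying $u_n'$ in \eqref{e:adot} obeys the same bound. It is supported in an interval of length $2\sigma_k$. By the Cauchy--Schwarz inequality, the first integral in \eqref{e:adot} is thus at most $C\sigma_k^{-1/2}E_n^{1/2}$ in absolute value. The second integral vanishes unless $k\ge n-1$, and it is at most
$$\int V_nu_n\rho^n\,dx\le E_n^{1/2}\Big(\int V_n\rho^n\,dx\Big)^{1/2}=\sigma_n^{-1/2}E_n^{1/2}.$$

Step 2: Let $k<n$. We show $|a_k-a_{k+1}|\le C\sigma_k^{1/2}E_n^{1/2}$ at all times with $X_k=X_{k+1}=x_{k+1}$. Put
$$D(x)=\int_{-\infty}^x\big(\sigma_k^{-1}\rho_k-\sigma_{k+1}^{-1}\rho_{k+1}\big).$$
For $|x-x_{k+1}|\le\sigma_k/4$ we have $|D|\le1\le\rho_k/\varphi(1/4)$. Elsewhere, $|D|$ equals $\int_y^\infty\varphi$ with $y=|x-x_{k+1}|/\sigma_k$, and this is at most $\varphi(y)=\rho_k$. Hence,
$$|a_k-a_{k+1}|=\Big|\int u_n'D\,dx\Big|\le C\int|u_n'|\rho_k\,dx\le C\sigma_k^{1/2}E_n^{1/2}.$$

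Step 3: We sum over the packets. Let $k<n$ and let $I\subseteq[s,t_1]$ be an interval of length $\tau_k$. Averaging Step 2 over the times given by (X3), and using Step 1 to pass to all other times, we obtain
$$\sup_I|a_k-a_{k+1}|\le C\big(\sigma_k^{1/2}\tau_k^{-1}+\sigma_k^{-3/2}\big)\int_IE_n^{1/2}\,dt\le C\sigma_k^{-3/2}\int_IE_n^{1/2}\,dt .$$
If $\tau_k\le t_1-s$, such intervals cover $[s,t_1]$ with multiplicity at most two. As $\tau_k\sigma_k^{-3/2}=2^{-k}$, this gives
$$\int_s^{t_1}|a_k-a_{k+1}|\,dt\le C\,2^{-k}\int_s^{t_1}E_n^{1/2}\,dt .$$
For the last packet we have $a_n^2\le\sigma_n^{-1}\int u_n^2\rho_n\,dx\le\sigma_nE_n$. Now fix $k\ge k_0$ with $\tau_k\le t_1-s$. Summing from $k$ to $n$ and using \eqref{e:energy}, we find
$$\int_s^{t_1}a_k\,dt\le C\int_s^{t_1}E_n^{1/2}\,dt\longrightarrow0 .$$
But $u=1$ on $\RR\times[s,t_1]$ forces $a_k\to1$ on $[s,t_1]$. This is the desired contradiction.
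\end{proof}

\subsection{Conservation of mass}
Without absorption, no mass is lost in the limit $n\to\infty$, even if mass is injected near $-n$. Fix a probability density $\psi\in C_c^\infty((-1,0))$ and write $r(\delta)=\xi^{-1}(\delta)$ for small $\delta>0$.

\begin{lemma}\label{l:tight}
Let $\nu$ be a finite positive measure. Let $m_n:[0,\infty)\to[0,1]$ be non-decreasing Lipschitz functions with $m_n(0)=0$, which converge locally uniformly to $m$. Let $\mu_n$ be the solution of
$$\dot\mu_n=L_n^*\mu_n+\dot m_n(t)\,\psi(x+n),\qquad\mu_n(\cdot,0)=\nu,$$
given by Duhamel's formula. Then a subsequence converges locally smoothly, and in $L^1(\RR)$ for each $t>0$, to a solution $\mu\ge0$ of \eqref{FPK}. It has initial value $\nu$ and mass $\nu(\RR)+m(t)$. Moreover, for each $T$ the following holds on $(0,T]$.
\begin{itemize}
\item[(a)] If $\nu$ has compact support, then $\mu\le C\rho$ for all large $x$.
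\item[(b)] For all small $\delta>0$,
$$\int_{-\infty}^{-r(\delta)}\mu(x,t)\,dx\le\nu\big((-\infty,-r(2\delta)]\big)+m(t)-m((t-2\delta)_+)+C\delta .$$
\end{itemize}
\end{lemma}
\begin{proof}
The mass of $\mu_n(\cdot,t)$ is $\nu(\RR)+m_n(t)$. On any compact set, $\mu_n$ solves \eqref{FPK} for large $n$. So (P1) gives a locally smoothly convergent subsequence. For $\phi\in C_c^\infty(\RR)$ and large $n$ we have $|\int\phi\mu_n\,dx-\int\phi\,d\nu|\le Ct$ on $(0,T]$, so the limit has initial value $\nu$. It remains to bound the tails of $\mu_n$, uniformly for large $n$ and $t\le T$.

The right tail: Suppose $\nu$ is supported in $(-\infty,r-1]$, where $r\ge1$. By (P1), $\mu_n(r,t)\le C$ for $t\le T$, while $\rho^n(r,t)\ge\rho_*(r)>0$ for large $n$. The comparison principle on $[r,\infty)$ gives $\mu_n\le C\rho^n\le C\rho$ there. This proves (a). For general $\nu$ we split off a part of small mass. Its contribution to $\mu_n$ has the same small mass, so the right tails are uniformly small.

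The left tail: On $(-\infty,-R-1]$ define $\zeta_n$ by $\zeta_n'=1/\beta_n$ and $\zeta_n(-R-1)=\xi(R+1)$. This function is increasing and convex. It satisfies $\zeta_n(x)\le\xi(|x|)$, with equality for $x\ge-n-1$. Let $2\delta<\xi(R+1)$, $n\ge r(2\delta)$ and $0\le t\le t_1\le T$. Put
$$\phi(x,t)=1-\theta\Big(\frac{\zeta_n(x)+t_1-t}{\delta}-1\Big)$$
for $x\le-R-1$, and $\phi=0$ otherwise. Then $\phi$ is supported in $\{x\le-r(2\delta)\}$, and $\phi(x,t_1)=1$ for $x\le-r(\delta)$. On its support,
$$\dot\phi+b_n\phi'=0,\qquad\phi''\le C\delta^{-2}\beta_n^{-2}.$$
By \eqref{e:xi} we have $\beta_n\ge A(r(2\delta))\ge1/(2\delta)$ there, so $\phi''\le C$. For $t\le t_1-2\delta$ the support of $\phi$ lies in $\{\zeta_n\le0\}\subseteq(-\infty,-n-1)$. There the source vanishes and $\beta_n\ge A(n)$. Testing the equation with $\phi$ now gives
$$\int_{-\infty}^{-r(\delta)}\mu_n(x,t_1)\,dx\le\nu\big((-\infty,-r(2\delta)]\big)+m_n(t_1)-m_n((t_1-2\delta)_+)+C\delta+\frac{CT}{\delta^2A(n)^2}.$$
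Letting $n\to\infty$ proves (b). As $m$ is continuous, it also shows that the left tails are uniformly small. Convergence in $L^1$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mu_n$ solve $\dot\mu_n=L_n^*\mu_n$ with initial value $\nu$. By Lemma~\ref{l:tight} with $m_n=0$, a subsequence converges to a probability solution $\mu$. We keep this $\mu$ fixed and pass to further subsequences without changing notation.

Let $s>0$. Define $v_n=\mu_n$ for $t\le s$, and let $v_n$ solve $\dot v_n=L_n^*v_n-V_nv_n$ for $t>s$. By the comparison principle, $w_n=\mu_n-v_n$ satisfies $0\le w_n\le\mu_n$. Its mass $m_n(t)$ vanishes for $t\le s$, and $\dot m_n=\int V_nv_n\,dx\ge0$ for $t>s$.

By (P1) we may assume that $w_n$ converges locally smoothly to a solution $w$ of \eqref{FPK} with $0\le w\le\mu$. Since $\mu_n\to\mu$ in $L^1$, we also have $w_n\to w$ in $L^1$ for each $t$. So $m_n$ converges pointwise to the mass $m^s$ of $w$. The function $m^s$ is continuous, because $w$ is continuous and dominated by the tight family $\mu$. As the $m_n$ are monotone, they converge locally uniformly.

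Let $t_1>s$ and take $u_n$ from Lemma~\ref{l:loss}. The integral $\int u_nv_n\,dx$ is constant on $[s,t_1]$. Therefore,
$$m_n(t_1)=\int\big(1-u_n(x,s)\big)\mu_n(x,s)\,dx .$$
Along a subsequence, $u_n$ converges by (P1). So Lemma~\ref{l:loss} and Fatou's lemma give $m^s(t_1)>0$. We have shown
\begin{equation}\label{e:ms}
m^s=0\ \text{ on }[0,s],\qquad m^s>0\ \text{ on }(s,\infty).
\end{equation}

Next we put the absorbed mass back. Let $\tilde w_n$ solve $\partial_t\tilde w_n=L_n^*\tilde w_n+\dot m_n(t)\psi(x+n)$ with initial value $0$. By Lemma~\ref{l:tight} we may assume that $\tilde w_n$ converges to a solution $\tilde w\ge0$ of \eqref{FPK} with mass $m^s$. Hence,
$$\mu^s=\mu-w+\tilde w$$
is a probability solution with initial distribution $\nu$.

To compute its circulation, test the equation for $v_n+\tilde w_n$ with a function $\chi$ as in \eqref{e:c2}. For large $n$ we have $L_n\chi=L\chi$. Moreover, $\chi=0$ on $\supp V_n$ and $\chi=1$ on the support of the source. So the right hand side of \eqref{e:c2}, evaluated for $v_n+\tilde w_n$, equals $m_n(t)$. In the limit we find that $\mu^s$ has circulation $m^s$.

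Finally, suppose $\sum_i\lambda_i\mu^{s_i}=0$ on $(0,T]$, where $0<s_1<\dots<s_N<T$. Integration over $x$ gives $\sum_i\lambda_i=0$. Then \eqref{e:c2} gives $\sum_i\lambda_im^{s_i}=0$. By \eqref{e:ms}, evaluation just after $s_1$ shows $\lambda_1=0$, and the other coefficients vanish by induction.
\end{proof}

\begin{remark}
\begin{itemize}
\item The function $w$ is the counterpart of the difference of resolvents in \cite[Section~2]{HKLMS}. It is non-negative and integrable, it starts from zero, and all of its mass is supplied by the boundary term in \eqref{GF}.
\item In the coordinate $y=\int_{-\infty}^x\rho$, the quotient $v=\mu/\rho$ solves $\partial_tv=\partial_y(\rho^2\partial_yv)$ on a bounded interval. This is the evolution given by the Dirichlet forms $\int(h')^2\rho(x,t)\,dx$ on $L^2(\rho(x,t)\,dx)$. For each fixed $t$ this form is recurrent, as the measure is finite and the line is complete. So it is stochastically complete and coincides with its maximal extension, see \cite[Section~5]{HKLMS}. Lemma~\ref{l:loss} shows that mass can be lost nevertheless when $t$ varies.
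\item That time periodic forces can speed up diffusion in one dimension is familiar in physics, see \cite{Rei}. Here the effect is strong enough to make $+\infty$ behave like a regular boundary point in the sense of \cite{Fel}.
\end{itemize}
\end{remark}

\section{Application to growth conditions}\label{s:growth}

In this section we combine Theorems~\ref{t:criterion} and~\ref{t:main} to find the bounds on the size of the drift which imply uniqueness.

\subsection{One-sided bounds}
The next lemma uses the Lyapunov function method of Khas'minskii \cite{Kha}.

\begin{lemma}\label{l:osgood}
Let $B$ be a growth bound satisfying \eqref{O}. If $b(x,t)\ge-B(x)$ for $x\ge0$, then $+\infty$ has no entrance. If $b(x,t)\le B(x)$ for $x\ge0$, then $+\infty$ has no exit.
\end{lemma}
\begin{proof}
By time reversal it suffices to prove the first statement. Replacing $B$ by a mollification lying between $B$ and $B(\cdot+1)$, we may assume that $B$ is smooth. Then $W(x)=\int_0^xdy/B(y)$ is concave, tends to infinity and satisfies $W''-bW'\le1$. Let $\psi$ be as in the definition, with initial time $s$. For $\eps>0$, the function $\psi-\eps(W+t-s)$ is a subsolution which is negative for large $x$. By (P2) it is non-positive. Now let $\eps\to0$.
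\end{proof}

\begin{theorem}[Characterization of the growth bounds which imply uniqueness]\label{t:growth}
Let $\Bin_\pm$ and $\Bout_\pm$ be growth bounds. The following assertions are equivalent:
\begin{itemize}
\item[(i)] Uniqueness holds for every drift which satisfies, for all $x\ge0$ and all $t$,
$$-\Bin_+(x)\le b(x,t)\le\Bout_+(x),\qquad-\Bout_-(x)\le b(-x,t)\le\Bin_-(x).$$
\item[(ii)] At least one of $\Bin_+$ and $\Bin_-$ satisfies \eqref{O}, or both $\Bout_+$ and $\Bout_-$ satisfy \eqref{O}.
\end{itemize}
\end{theorem}
\begin{proof}
(ii) $\Longrightarrow$ (i): This follows from Lemma~\ref{l:osgood}, its reflected version and Theorem~\ref{t:criterion}.

(i) $\Longrightarrow$ (ii): Assume that (ii) fails. After a reflection we may assume that $\Bin_+$, $\Bin_-$ and $\Bout_+$ violate \eqref{O}. Then so does their minimum $B$. The drift from Theorem~\ref{t:main} obeys all four bounds, since it is non-negative for $x\le0$. So (i) fails.
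\end{proof}

\begin{remark}
Sufficiency of Osgood bounds on the outward drift at both ends is classical, compare \cite{Kha} and \cite[Chapter~9]{BKRS}. As an illustration of the theorem, the bound $|b|\le(2+|x|)\log^p(2+|x|)$ with $p\ge0$ implies uniqueness if and only if $p\le1$.
\end{remark}

\subsection{Moment conditions}
One might hope to recover uniqueness by prescribing moments. This is not possible.

\begin{coro}
There is a time periodic drift with $|b|\le3e^{|x|}$ such that, for every compactly supported $\nu$, the conclusion of Theorem~\ref{t:main} holds with solutions satisfying
$$\sup_{0<t\le T}\int e^{|x|/4}\mu^s(x,t)\,dx<\infty .$$
In particular, for $\nu=\delta_{x_0}$ we have $\int(x-x_0)^2\mu^s(x,t)\,dx\to0$ as $t\to0$.
\end{coro}
\begin{proof}
Take $A(x)=e^x$ in Section~\ref{s:non}. Then $\xi(x)=e^{-x}$, $\sigma_k=4e^{-x_k/2}$ and $x_{k+1}=x_k+\log16$. Hence $\int_r^\infty\rho\,dx\le Ce^{-r/2}$. By Lemma~\ref{l:tight}~(a) the same bound holds for $\mu^s\le\mu+\tilde w$. Formula \eqref{e:c2} with $\chi=1-\theta(\cdot-r)$ gives, for large $r$ and $t_1,t_2\le T$,
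$$|m^s(t_1)-m^s(t_2)|\le Ce^{-r/2}+Ce^r|t_1-t_2| .$$
The choice $e^{-r}=|t_1-t_2|^{2/3}$ shows that $m^s$ is H\"older continuous with exponent $1/3$. Now Lemma~\ref{l:tight}~(b) with $\delta=e^{-r}$, applied to $\mu$ and $\tilde w$, gives $\int_{-\infty}^{-r}\mu^s\,dx\le Ce^{-r/3}$. The two tail bounds imply the moment bound. The last statement follows from weak convergence and uniform integrability.
\end{proof}

\section{Application to slowly varying drifts}\label{s:slow}

In this section the size of the drift is arbitrary, and we restrict only its dependence on time. Let
$$\Phi(x,t)=\int_0^xb(y,t)\,dy .$$

\begin{theorem}[Characterization of the admissible time variation]\label{t:slow}
For $\alpha\ge0$ the following assertions are equivalent:
\begin{itemize}
\item[(i)] Uniqueness holds for every drift for which $|\partial_t\Phi|/(1+|x|)^\alpha$ is bounded.
\item[(ii)] $\alpha\le2$.
\end{itemize}
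\end{theorem}

The proof needs one more lemma. It uses the classical method of Gaussian weights, see \cite{Gri}, with cut-off functions adapted to the sign of $\Phi$.

\begin{lemma}\label{l:dicho}
Assume $|\partial_t\Phi|\le K(1+x^2)$, and let $I=[t_0,t_0+\delta]$ with $0<\delta\le1/(K+16)$. Then, during $I$, each end has no entrance or no exit.
\end{lemma}
\begin{proof}
We consider $+\infty$. Fix $t_*\in I$. One of the two sets $\{x\in[n,2n]:\pm\Phi(x,t_*)\ge0\}$ has measure at least $n/2$ for infinitely many $n$. Time reversal changes the sign of $\Phi$ and interchanges entrance and exit. So we may assume that this holds for the plus sign. We denote the corresponding sets by $P_n$ and show that there is no entrance. Put
$$\eta_n(x)=1-\frac{|P_n\cap[0,x]|}{|P_n|},\qquad g(x,t)=\lambda(t)(1+x^2),\qquad\lambda(t)=1+(K+16)(t-t_0).$$
On $I$ we have $1\le\lambda\le2$, and therefore
$$\dot g\ge|\dot\Phi|+(g')^2\ \text{ everywhere},\qquad\Phi+g\ge0\ \text{ on }P_n\times I .$$
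Let $\psi$ be as in the definition, and let $f=(\psi-\eps)_+$ with $\eps>0$. The equation reads $\dot\psi=e^\Phi(e^{-\Phi}\psi')'$. For $\chi=\eta_ne^{-g/2}$ we have
$$-2\psi'(f\chi^2)'\le2f^2(\chi')^2\le f^2e^{-g}\big(4(\eta_n')^2+\eta_n^2(g')^2\big).$$
Consequently,
\begin{align*}
\partial_t\int_0^\infty f^2\eta_n^2e^{-\Phi-g}\,dx
&\le\int_0^\infty f^2e^{-\Phi-g}\Big(\big((g')^2-\dot\Phi-\dot g\big)\eta_n^2+4(\eta_n')^2\Big)dx\\
&\le\frac{4\sup f^2}{|P_n|}.
\end{align*}
The integral on the left vanishes at the initial time. Letting $n\to\infty$ gives $f=0$, and letting $\eps\to0$ gives $\psi\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:slow}]
(ii) $\Longrightarrow$ (i): By Lemma~\ref{l:dicho}, the hypothesis of Theorem~\ref{t:criterion} holds on every time interval of length at most $1/(K+16)$. Uniqueness follows by passing through finitely many such intervals.

(i) $\Longrightarrow$ (ii): Let $\alpha>2$ and choose $\eps\in(0,1)$ with $2+3\eps\le\alpha$. Take the drift of Section~\ref{s:non} with $A(x)=(2+x)^{1+\eps}$, for which uniqueness fails. For $x\le0$ it does not depend on $t$.

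The $x_k$ are comparable to $\tau_k^{-1/\eps}$, so they grow geometrically. The explicit paths in Lemma~\ref{l:paths} satisfy $|\ddot X_k|\le Cx_k\tau_k^{-2}\le CA(x_k)^2$. Now $\Phi=\log\rho+\int_0^xj/\rho$. By (X1) and \eqref{e:logder},
$$|\dot\rho|/\rho\le CA^2,\qquad|\partial_t(j/\rho)|\le CA^2\sum_k\big(\rho_k+|\rho_k'|\big)/\rho .$$
Each packet has exactly two intervals of monotonicity, and $\rho\ge\rho_k+C^{-1}A(x_k)^{-4}$ on its support. So $\int(\rho_k+|\rho_k'|)/\rho\,dx\le C\log A(x_k)$. Summing over all $k$ with $x_k\le x+1$ gives
$$|\dot\Phi|\le CA(x)^2\log A(x)\le C(1+x)^\alpha\qquad(x\ge0).$$
Thus (i) fails.
\end{proof}

\begin{remark}
The theorem applies, in particular, if $|\partial_tb|\le C(1+|x|)$. For $\partial_tb=0$ it reduces to the one-dimensional theorem of \cite{BKS}, within our class of smooth drifts and of solutions which have mass one at every time. We have not treated merely locally bounded drifts, nor logarithmic corrections to the exponent $2$.
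\end{remark}

\appendix

\section{Construction of the function $A$ and of the paths $X_k$}

We supply the two elementary constructions used in Subsection~\ref{ss:drift}.

\begin{lemma}\label{l:minorant}
If the growth bound $B$ violates \eqref{O}, then there is a function $A$ satisfying {\rm(A)} and $3A\le B$.
\end{lemma}
\begin{proof}
Extend $B$ by $B(0)$ to the negative axis. Let $g$ be the convolution of $1/B$ with a smooth probability density supported in $(0,1)$. Then $g$ is smooth, bounded, non-increasing, integrable at $+\infty$, and $g\ge1/B$. Put $f(x)=3\int_0^\infty e^{-y}g(x-y)\,dy$. This function is non-increasing and integrable at $+\infty$. It satisfies $f\ge3g$ and $f'=3g-f\ge-f$. So $A=1/f$ has the required properties.
\end{proof}

\begin{lemma}\label{l:paths}
There are smooth $\tau_k$-periodic paths $X_k:\RR\to[x_k,x_{k+1}]$, $k\ge k_0$, satisfying {\rm(X1)}, {\rm(X2)} and {\rm(X3)}.
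\end{lemma}
\begin{proof}
Divide $[0,\tau_k]$ into eight intervals of equal length. During the first, $X_k$ rests at $x_k$. During the next three it crosses, in turn, the segments
$$[x_k,x_k+8\sigma_k],\qquad[x_k+8\sigma_k,x_{k+1}-8\sigma_k],\qquad[x_{k+1}-8\sigma_k,x_{k+1}],$$
which are non-degenerate by \eqref{e:xk}. If a crossing starts at time $t_0$, we let $X_k$ on the outer segments, and $\xi(X_k)$ on the middle one, be an affine function of $\theta(8(t-t_0)/\tau_k)$. During the fifth interval $X_k$ rests at $x_{k+1}$, and during the last three it returns in the same way. The periodic extension is smooth.

On the outer segments the speed is at most $8\sigma_k\cdot16/\tau_k=128/\sigma_k$, and this is at most $A(x_k)$ by \eqref{e:xk}. On the middle segment it is at most $A(X_k)\,\xi(x_k)\cdot16/\tau_k=A(X_k)$. This proves (X1) and (X2). The rest of $X_k$ at $x_{k+1}$ lasts for the time $\tau_k/8=2\tau_{k+1}$. The path $X_{k+1}$ spends at least one eighth of this time at $x_{k+1}$. As both paths are $\tau_k$-periodic, (X3) follows.
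\end{proof}

\end{document}
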